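# Strictly Neumaier graphs of every nexus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strictly Neumaier graph is a non-complete edge-regular graph that has a regular clique and is not strongly regular. It has been an open question which integers occur as the nexus of such a graph. We prove that every positive integer occurs infinitely often. For each nexus $e\ge2$ the clique size can be held fixed, and we obtain $2^{\Theta(v^2)}$ non-isomorphic examples on $v$ vertices for infinitely many $v$. For nexus $1$, each clique size admits only finitely many examples.

## 1. Introduction

A $k$-regular graph on $v$ vertices is *edge-regular* if every edge lies in the same number $\lambda$ of triangles. A clique is *regular* with *nexus* $e>0$ if every vertex outside it has exactly $e$ neighbours in it. A *Neumaier graph* with parameters $(v,k,\lambda;e,s)$ is a non-complete edge-regular graph with a regular clique of size $s$ and nexus $e$. Its clique number is $s$ [13]. It is *strictly Neumaier* if it is not strongly regular.

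Neumaier [13] asked in 1981 whether strictly Neumaier graphs exist. The main known results on their nexus are as follows.

* Greaves and Koolen [8] constructed infinitely many with nexus $1$. Further families with nexus $1$ appear in [2, 4, 9], and in the ring-theoretic framework of Abiad, Castryck, De Boeck, Khramova and van Veluw [1].
* Evans, Goryainov and Panasenko [5] realised every power of $2$ as a nexus.
* Greaves and Tan found examples whose nexus is not a power of $2$ [10]. They later realised $(q-1)^2/2$ for every prime power $q\ge7$ with $q\equiv3\pmod4$ [11].
* Evans, Goryainov, Ryabov and Zhao [6] gave a family of Cayley graphs with nexus a power of $2$, and computer examples with nexus $3$ and $5$.

The general problem is stated as open in [6]: *for which positive integers $e$ is there a strictly Neumaier graph with nexus $e$?* The values above form a set of density zero. To our knowledge, no $e\ge2$ was known to occur infinitely often.

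**Theorem 1.** For every integer $e\ge2$ there is an infinite arithmetic progression of integers $s$ with the following property. There are a positive integer $m_0$ and a real $\varepsilon>0$, depending on $e$ and $s$, such that for every $m=m_0n^2$ with $n\geq1$ there are at least $2^{\varepsilon v^2}$ pairwise non-isomorphic strictly Neumaier graphs with parameters $(v,k,\lambda;e,s)$, where
$$
v=s+m\frac{s(s-1)(s-e)}{e(e-1)},\qquad k=s-1+m\frac{(s-1)(s-e)}{e-1},\qquad \lambda=s-2+m(s-e). \tag{1}
$$

The count is best possible up to the value of $\varepsilon$, since there are at most $2^{\binom v2}$ graphs on $v$ vertices.

**Theorem 2.** For every $e\ge1$ there are infinitely many strictly Neumaier graphs with nexus $e$. There are infinitely many with nexus $e$ and a common clique number if and only if $e\ge2$.

The constants in Theorem 1 are very large, and we do not determine all possible pairs $(e,s)$.

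**Outline.** Section 2 reduces the problem to a quadratic equation for a matrix over an integral group ring. Section 3 builds components that multiply triangle counts by prescribed rational factors. Section 4 combines them into a matrix that satisfies the equation on average. Section 5 removes the remaining error exactly, using a perturbation whose unwanted cross terms all vanish.

We use three classical facts from design theory.

* A Steiner system $S(2,e,s)$ exists for all sufficiently large $s\equiv e\pmod{e(e-1)}$ (Wilson [16]).
* A Steiner triple system exists for every order $r\equiv1\pmod 6$ (Kirkman).
* For every $l$ and all sufficiently divisible $t$, there is a set of size $t^2$ with $l$ maps to $\mathbb Z_t$, any two of which give a bijection onto $\mathbb Z_t^2$ (MacNeish [12]).

Here "all sufficiently divisible $t$" means all positive multiples of some fixed integer.

**Notation.** Fix $e\ge2$. Groups are finite and abelian. For $h\in\mathbb Q[G]$, we write $h(g)$ for the coefficient of $g$, and $h^*=\sum h(g)g^{-1}$. A subset of $G$ is identified with the sum of its elements. For matrices over $\mathbb Q[G]$, the symbol $*$ also transposes. A *distribution* is an element of $\mathbb Q[G]$ with non-negative coefficients summing to $1$. The symbol $\mathbb E$ denotes a uniform average, $J$ is an all-ones matrix, and $[N]=\{1,\dots,N\}$.

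## 2. Reduction to a matrix equation

Let $\mathcal B$ be the block set of an $S(2,e,s)$ on a point set $C$. Put
$$f=s-e,\qquad r=\frac{s-1}{e-1}=1+\frac f{e-1},\qquad d(S,T)=|S\setminus T|\quad(S,T\in\mathcal B),$$
and assume $f\geq 2$. Each point lies in $r$ blocks. Exactly $fr/e$ blocks avoid a given point, and exactly $f(f-1)/(e(e-1))$ avoid two given points. Double counting gives
$$
\sum_{U\in\mathcal B} d(S,U)=fr,\qquad \sum_{U\in\mathcal B} d(S,U)\bigl(d(S,U)-1\bigr)=f(f-1), \tag{2}
$$
$$
\sum_{U\in\mathcal B} d(S,U)\,d(U,T)=\frac{ef(f-1)}{e-1}+(r-1)|S\cap T|. \tag{3}
$$

Let $G$ be a group of order $f$. A *difference family* is a list $(B^i)_{i\in\mathbb Z_t}$ of subsets of $G$, all of the same size $d$, such that $\sum_i B^i(B^i)^*$ is constant on $G\setminus\{1\}$. The constant is then $td(d-1)/(f-1)$. The *sum* of the family is $\sum_iB^i$.

Consider a set of *nodes*, each lying *over* a block, with $\nu$ nodes over each block. For nodes $a,b$ over $S,T$, write $d(a,b)=d(S,T)$. Call $a,b$ *linked* if $S\ne T$. Let $\mathcal O$ be a set of size $t^2$ with maps $\pi_S:\mathcal O\to\mathbb Z_t$ for $S\in\mathcal B$, any two of which give a bijection onto $\mathbb Z_t^2$. Put $m=\nu t^2$.

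**Lemma 3.** Let $W=W^*$ be a matrix over $\mathbb Z[G]$, indexed by the nodes, with $W_{ab}=0$ for unlinked $a,b$. Suppose that for all linked $a,b$:

1. $W_{ab}$ is the sum of a difference family of $t$ sets of size $d(a,b)$;
2. $(W^2)_{ab}(g)=mf+f-d(a,b)$ whenever $W_{ab}(g)>0$.

Then there is a Neumaier graph with nexus $e$, clique size $s$ and parameters (1).

The use of $\mathcal O$ in the proof follows the idea of Wallis [15] and Fon-Der-Flaass [7].

*Proof.* Choose families $(B^i_{ab})$ as in condition 1, with $B^i_{ba}=(B^i_{ab})^*$. The vertices are the points of $C$ and the triples $(a,o,g)$, where $a$ is a node, $o\in\mathcal O$ and $g\in G$. The triples with given $(a,o)$ form a *fibre*, so there are $m$ fibres over each block. The edges are as follows.

* The set $C$ is a clique, and so is each fibre.
* A vertex over $S$ is adjacent to the points of $S$.
* If $a,b$ lie over $S\ne T$, then $(a,o,g)\sim(b,o',g')$ exactly when $g^{-1}g'\in B_{ab}^{\pi_T(o)+\pi_S(o')}$.

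Thus $C$ is regular with nexus $e$, and $v=s+mf|\mathcal B|$. A vertex over $S$ has $d(S,T)$ neighbours in each fibre over $T\neq S$. By (2), every vertex has degree $s-1+mfr$. We count common neighbours for the four kinds of edge.

*Two points of $C$.* They lie in exactly one block, so the count is $s-2+mf$.

*A point $c\in S$ and a vertex over $S$.* The count is
$$(e-1)+(f-1)+m(r-1)(e-1)=s-2+mf.$$

*Two vertices of one fibre over $S$.* The $t^2$ fibres of a node over $U\neq S$ use each member of the relevant difference family $t$ times. By (2), the count is
$$e+(f-2)+m\sum_U \frac{d(S,U)(d(S,U)-1)}{f-1}=s-2+mf.$$

*Adjacent vertices $(a,o,g)$ and $(b,o',g')$ over $S\ne T$.* Put $d=d(S,T)$. There are $e-d$ common neighbours in $C$, and $d-1$ in each of the two fibres. There are none in the other fibres over $S$ or $T$. The fibres of a node $z$ over a third block contribute $(W_{az}W_{zb})(g^{-1}g')$, because $(\pi_S,\pi_T)$ is a bijection. By condition 2, the total is
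$$(e-d)+2(d-1)+(mf+f-d)=s-2+mf.\qquad\square$$

## 3. Balanced distributions and patterns

### 3.1 Difference families

A distribution $h$ on a group $G$ is *balanced* if there is a random tuple $(g_1,\dots,g_e)$ of distinct elements, with rational probabilities, such that

* each $g_i$ has distribution $h$, and
* each $g_ig_j^{-1}$ with $i\ne j$ is uniform on $G\setminus\{1\}$.

We call the tuple a *witness*. Translates of balanced distributions are balanced. The uniform distribution on $G$ is balanced if $|G|\ge e$, and the uniform distribution on $G\setminus\{1\}$ is balanced if $|G|>e$. In both cases, sampling without replacement gives a witness.

Let $G=\prod G_i$ and $h=\prod h_i$, where $h_i$ is a distribution on $G_i$. An *elementary change* for $h$ is either $0$ or an element $g-gy$ with $h(g)>0$ and $y\in G_i$, for some $i$ such that $h_i$ is uniform on $G_i$ and $|G_i|$ is a prime greater than $e$. The negative of an elementary change is again elementary.

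**Lemma 4.** Suppose every $h_i$ is balanced. Then $h$ is balanced, and the following hold for all sufficiently divisible $t$.

1. For $1\le d\le e$, the element $tdh$ is the sum of a difference family of $t$ sets of size $d$.
2. For any elementary changes $\delta,\delta'$, the element $teh+\delta+\delta'$ is the sum of a difference family of $t$ sets of size $e$.

*Proof.* Choose an $e$-tuple independently in each $G_i$. With probability $1/|G_i|$, take a constant tuple whose value has distribution $h_i$. Otherwise take a witness for $h_i$, using sampling without replacement when $h_i$ is uniform.

In the product tuple, each quotient of two entries is uniform on $G$. It equals $1$ exactly when all the component tuples are constant. Conditioning on the opposite event preserves the marginals $h$, and so gives a witness for $h$. If $h_i$ is uniform and $h(g)>0$, this witness gives positive probability to every $e$-tuple of distinct elements of $gG_i$.

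Take $t$ such that $t$ times each probability is an even integer. Listing the sets $\{g_1,\dots,g_d\}$ with these multiplicities proves part 1.

For a non-zero elementary change $g-gy$, write $y=x^e$ with $x\in G_i$, and put $B=\{g,gx,\dots,gx^{e-1}\}$. The list for $d=e$ contains $xB$ at least twice. Replacing one copy by $B$ preserves all differences and adds $g-gy$ to the sum. Doing this for both $\delta$ and $\delta'$ proves part 2. $\square$

### 3.2 Patterns

A *pattern of ratio $\rho$* on $G$ consists of a finite non-empty label set $\Omega$ and distributions $h_{\alpha\beta}=h_{\beta\alpha}^*$, for all $\alpha,\beta\in\Omega$, such that
$$
\mathbb E_{\gamma\in\Omega}\,(h_{\alpha\gamma}h_{\gamma\beta})(g)=\frac{\rho}{|G|}\qquad\text{whenever }h_{\alpha\beta}(g)>0. \tag{4}
$$
The pattern is *balanced* if all $h_{\alpha\beta}$ are balanced. It is *flat* if $\mathbb E_\beta h_{\alpha\beta}$ is uniform for each $\alpha$.

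Any pattern can be made flat by passing to the labels $\Omega\times G$ and the distributions $h_{(\alpha,x)(\beta,y)}=x^{-1}y\,h_{\alpha\beta}$. This preserves the group, the ratio and balance. Direct products of patterns multiply their ratios, and they preserve balance by Lemma 4.

If $|G|=l>e$, the uniform distribution on $G\setminus\{1\}$ is a balanced pattern with one label. Its ratio is
$$
\frac{l(l-2)}{(l-1)^2}. \tag{5}
$$
The next construction gives infinitely many ratios on a fixed group.

**Lemma 5.** Let $q\ge3^e$ be a power of $3$, and let $w$ be a positive integer. The elementary abelian group of order $q^2$ carries a balanced pattern of ratio
$$
\frac q{(q-1)^2}\cdot\frac{(q-2)w+1}{w}. \tag{6}
$$

*Proof.* Write the group additively as $V\times V$, where $V$ is an $\mathbb F_3$-space of size $q$ with the standard dot product. Let $V^+$ contain one vector from each pair $\pm u\ne0$.

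A label is a pair $\alpha=(a,\varphi_\alpha)$, where $a\in\mathbb Z_{2w}$ and $\varphi_\alpha:\mathbb Z_{2w}\to\mathbb F_3$ is any function. For $\beta=(b,\varphi_\beta)$, put
$$\eta_{\alpha\beta}=\varphi_\beta(-a-b)-\varphi_\alpha(b),\qquad \Sigma^+_{\alpha\beta}=\{(u,x):u\in V^+,\ u\cdot x=\eta_{\alpha\beta}\}.$$
Let $h_{\alpha\beta}$ be uniform on $\Sigma_{\alpha\beta}=\Sigma^+_{\alpha\beta}\cup(-\Sigma^+_{\beta\alpha})$. Above each $u\ne0$, this set consists of one coset of $u^\perp$. So it has $q(q-1)/3$ elements.

*Balance.* With probability $q/(q+1)$, choose uniformly a linearly independent tuple $u_1,\dots,u_e$. Then choose the $x_i$ independently and uniformly in the cosets above the $u_i$. In this case each difference $(u_i,x_i)-(u_j,x_j)$ is uniform on $(V\setminus\{0\})\times V$.

With probability $1/(q+1)$, choose one $u\ne0$ uniformly, and sample $e$ points of the coset above it without replacement. In this case each difference is uniform on $\{0\}\times(V\setminus\{0\})$. The mixture of the two cases is a witness.

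*Ratio.* By symmetry it suffices to check (4) at $(u,x)\in\Sigma^+_{\alpha\beta}$. For $\gamma=(c,\varphi_\gamma)$, we count the decompositions $(u,x)=(u',x')+(u'',x'')$ with summands in $\Sigma_{\alpha\gamma}$ and $\Sigma_{\gamma\beta}$.

For each of the $q-3$ vectors $u'\notin\{0,u,-u\}$, the vectors $u',u''$ are independent, and there are $q/9$ decompositions. The only other possibility is $u'=u''=-u$. It gives $q/3$ decompositions if
$$\eta_{\alpha\beta}+\eta_{\beta\gamma}+\eta_{\gamma\alpha}=0,$$
and none otherwise. If $a+b+c=0$, this equation holds identically. If not, the left side involves $\varphi_\gamma$ through $\varphi_\gamma(-b-c)-\varphi_\gamma(a)$, at two distinct arguments. It then vanishes for one third of all $\varphi_\gamma$.

The average number of decompositions is therefore
$$\frac{q(q-3)}9+\frac q3\left(\frac1{2w}+\frac13\Bigl(1-\frac1{2w}\Bigr)\right)=\frac q9\Bigl(q-2+\frac1w\Bigr).$$
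Multiplying by $q^2/(q(q-1)/3)^2$ gives (6). $\square$

**Lemma 6.**

1. Every positive rational is the ratio of a balanced pattern.
2. For every positive integer $Q$ there are a positive integer $R$ and a group $G_0$, with $\gcd(R,Q|G_0|)=1$, such that for every $f>1$ with $f\equiv1\pmod R$, the group $G_0$ carries a balanced pattern of ratio
$$\rho_0=\frac{(e-1)f}{e(f-1)}.$$

*Proof.* (1) Put $q_0=3^e$ and $x_l=l/(l-1)$. Lemma 5 with $w=1$ gives the ratio $x_{q_0}$. Since (5) equals $x_l/x_{l-1}$, we obtain $x_l$ for all $l\ge q_0$. Any rational greater than $1$ can be written as $b/a=x_{a+1}\cdots x_b$ with $a\ge q_0$. Multiplying by powers of a ratio (5), which lies in $(0,1)$, gives all positive rationals.

(2) Put $R_0=q_0-2\geq 7$. For a finite set $\Pi$ of primes, let $\mathcal R$ be the set of ratios of balanced patterns on groups whose orders have all their prime factors in $\Pi$. The set $\mathcal R$ is closed under multiplication. By part 1, we can choose $\Pi$, containing the prime factors of $3Q$, so that $\mathcal R$ contains
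$$\frac{e-1}e,\qquad \frac{(q_0-1)^2}{q_0},\qquad j\ \text{ and }\ \frac1j\quad(1\le j\le R_0).$$
Lemma 5 then gives $(R_0w+1)/w\in\mathcal R$ for all $w\ge1$.

It follows by induction that $\mathcal R$ contains every positive integer. Indeed, for a prime $l>R_0$, write $lj=R_0w+1$ with $1\le j<R_0$. Then $1\le w<l$ and
$$l=\frac{R_0w+1}{w}\cdot w\cdot\frac1j\in\mathcal R.$$

Choose a power $q\ge q_0$ of $3$ that is congruent to $3$ modulo $R_0$ and modulo every prime in $\Pi$. Put $R=q-2$. Since $R\equiv1\pmod{R_0}$, we have $R/(R-1)\in\mathcal R$. Hence
$$\frac{e-1}e\cdot\frac{q-1}q\cdot\frac R{R-1}\in\mathcal R.$$
Fix a pattern realising this element of $\mathcal R$. Take its product with the pattern (5) for $l=R+1$ and the pattern (6) for $q$ and $w=(f-1)/R$. The resulting ratio is $\rho_0$. The resulting group does not depend on $f$. Every prime factor of its order lies in $\Pi$ or divides $R+1$, and so does not divide $R$. $\square$

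## 4. A solution on average

### 4.1 The group and the Steiner system

Fix a prime $p\equiv3\pmod4$ with $p\ge8e+7$. Fix the following groups and flat patterns.

* The group $G_1$ carries a pattern of ratio $1-1/(e-1)^2$.
* The group $G_2$ carries a pattern of ratio $1-1/((e-1)^2-1)$ if $e\ge3$, and of ratio $0$ if $e=2$.
* The group $G_3$ carries a pattern of ratio $2$.
* The groups $Z_1,\dots,Z_p$ are cyclic of order $p$. The pattern on $Z_j$ has label set $Z_j$, with $h_{\alpha\beta}$ uniform on $Z_j\setminus\{\alpha^{-1}\beta\}$.

By Lemma 6(1), all of these can be taken balanced, except for the two patterns of ratio $0$ when $e=2$. For those, we take the flat version of the point mass at the non-identity element of a group of order $2$.

Apply Lemma 6(2) with $Q=6e(e-1)|G_1||G_2||G_3|p^p$ to obtain $R$ and $G_0$. Let $f$ be any sufficiently large integer with
$$
f\equiv1\pmod R,\qquad f\equiv0\pmod{Q|G_0|}. \tag{7}
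$$
The resulting values of $s=f+e$ form the progression in Theorem 1. By Wilson's theorem there is an $S(2,e,s)$, for which we use the notation of Section 2. Note that $r\equiv1\pmod6$.

Fix a flat balanced pattern of ratio $\rho_0$ on $G_0$. Put
$$G=G_0\times G_1\times G_2\times G_3\times Z_1\times\dots\times Z_p\times G_4,$$
where $G_4$ is cyclic and chosen so that $|G|=f$. Then $|G_4|>e$. We call these factors the *coordinates* of $G$.

We need three structures on $\mathcal B$. Below, "meeting blocks" are distinct blocks that intersect.

**Special triples.** Choose triples of pairwise meeting blocks so that each meeting pair lies in exactly one triple. For $e\ge3$, use a Steiner triple system on the $r$ blocks through each point. For $e=2$, use all triples $\{xy,yz,xz\}$.

**Helper blocks.** There are $\Theta(s^2)$ blocks, and each meets $O(s)$ others. So we can choose pairwise disjoint blocks $H_1,\dots,H_p$. Put the Paley tournament on $\{1,\dots,p\}$. Any two of its vertices have $(p-3)/4>2e$ common out-neighbours, while at most $2e$ of the $H_j$ intersect the union of two given blocks. Hence each pair $\{S,T\}$ of distinct blocks can be assigned an index $j=j(S,T)$ such that
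$$
H_j\cap(S\cup T)=\varnothing,\qquad\text{and}\qquad i\to j\ \text{ whenever }H_i\in\{S,T\}. \tag{8}
$$

**A list of triples.** There are a positive integer $\omega$ and a list of triples of distinct blocks, with repetitions allowed, such that each triple has at most one meeting pair and
$$
\sum_{\{S,T,U\}\text{ in the list}}d(S,U)\,d(U,T)=\omega\,\bigl(f-d(S,T)\bigr)\qquad\text{for all }S\ne T. \tag{9}
$$

To construct it, let $n_0$ and $n_1$ count the other blocks that meet neither, respectively exactly one, of two given disjoint blocks. Let $n_2$ count the blocks disjoint from two given meeting blocks. These numbers do not depend on the chosen pairs, because the block graph of a Steiner system is strongly regular. We have $n_0,n_2=\Theta(s^2)$ and $n_1=O(s)$.

Give weight $y_i$ to each triple with exactly $i$ meeting pairs, for $i=0,1$. The weighted form of (9) with $\omega=1$ is
$$y_1n_2e^2=f-e+1,\qquad y_0n_0e^2+y_1n_1e(e-1)=f-e.$$
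Here $y_1n_1=O(1)$, so the solution is positive for large $f$. Clearing denominators gives $\omega$ and the list. Let $L$ be its length.

### 4.2 Layers

Let $M>8L$ and $N$ be positive integers, to be fixed later. A *cell* over $S$ is a triple $(S,x,y)$ with $x\in\mathbb Z_M$ and $y\in[N]$.

A *layer* consists of a coordinate of $G$, with its pattern, and a collection of disjoint sets of cells, called its *classes*. We use the following layers.

| Layer | Coordinate | Classes |
|---|---|---|
| One *global* layer | $G_0$ | One class: all cells |
| A *star* layer for each $c\in C$ | $G_1$ | One class: all cells over blocks through $c$ |
| A *special* layer for each special triple | $G_2$ | One class: all cells over its three blocks |
| A *pair* layer for each pair $\{S,T\}$ | $Z_{j(S,T)}$ | One class: all cells over $S$ or $T$ |
| A *local* layer for each $i\in[L]$ | $G_3$ | Described below |

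If the $i$th triple of the list is $(U_0,U_1,U_2)$, the classes of the $i$th local layer are
$$\bigl\{(U_0,x,y),\ (U_1,x+2i-1,y),\ (U_2,x+2(2i-1),y)\bigr\}\qquad(x\in\mathbb Z_M,\ y\in[N]).$$

A layer is *active* on two cells over distinct blocks if one of its classes contains both. **In each coordinate, at most one layer is active on any such pair.** For local layers, this holds because the difference of the $x$-entries is $\pm(2i-1)$ or $\pm2(2i-1)$, which determines $i$ since $M>8L$. For the other layers it is immediate.

Let $\mathcal L$ be the product of the label sets, with a separate factor for each layer. It does not depend on $M$ or $N$. A *node* consists of a cell, a label vector in $\mathcal L$, and an element of $[N]\times\{0,1,2\}$. Three nodes that differ only in the last entry form a *trio*. Each cell has $3N|\mathcal L|$ nodes, so
$$\nu=3MN^2|\mathcal L|.$$

For linked nodes $a,b$, define a product distribution $h_{ab}$ on $G$. In a coordinate with a layer active on their cells, use the pattern distribution $h_{\alpha\beta}$, where $\alpha,\beta$ are the labels of $a,b$ for that layer. In every other coordinate, use the uniform distribution.

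**Lemma 7.** Let $a,b$ be linked nodes, let $K$ be a cell over a third block, and suppose $h_{ab}(g)>0$. Averaging over the nodes $z$ of $K$ gives
$$\mathbb E_{z}\,(h_{az}h_{zb})(g)=\frac1f\prod_\sigma\rho_\sigma .$$
The product is over the layers $\sigma$ with a class containing all three cells, and $\rho_\sigma$ is the ratio of the pattern of $\sigma$.

*Proof.* The labels of $z$ for different layers are independent, so the average factors over the coordinates. Fix a coordinate.

If the same layer is active on $az$ and on $zb$, then all three cells lie in one class. That layer is also active on $ab$, and (4) applies.

Otherwise, each of the two distributions is either uniform or depends on a label of $z$ that the other does not involve. By flatness, their product averages to the uniform distribution. $\square$

### 4.3 The matrix $P$

All the $h_{ab}$ belong to a finite set of distributions that does not depend on $M$ or $N$. They are products of balanced distributions, except possibly when $e=2$ and $d(a,b)=1$. We can therefore fix a sufficiently divisible $t$, independent of $M$ and $N$, such that:

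* every $th_{ab}$ is integral, and Lemma 4 holds for $h_{ab}$ whenever $d(a,b)\ge2$;
* the set $\mathcal O$ of Section 2 exists;
* $\theta=3t^2|\mathcal L|\rho_0/f$ is an integer greater than $8L$.

**Now fix $M=\theta\omega$.** As in Section 2, put $m=\nu t^2$. Define
$$P_{ab}=t\,d(a,b)\,h_{ab}$$
for linked $a,b$, and $P_{ab}=0$ otherwise. Then $P=P^*$.

For $S\neq T$, define an integer matrix $A_{ST}$ indexed by $\mathbb Z_M$. If $(S,x,y)$ and $(T,x',y)$ lie in a local class whose third cell is over $U$, put $A_{ST}(x,x')=\theta\,d(S,U)\,d(U,T)$. Otherwise put $A_{ST}(x,x')=0$. This does not depend on $y$. By (9),
$$
\text{every row and column of }A_{ST}\text{ has sum }M\bigl(f-d(S,T)\bigr). \tag{10}
$$

**Lemma 8.** Let $a,b$ have cells $(S,x,y)$ and $(T,x',y')$ with $S\ne T$. If $h_{ab}(g)>0$, then
$$(P^2)_{ab}(g)=mf+N\,A_{ST}(x,x')\,\mathbf 1_{y=y'}.$$

*Proof.* Apply Lemma 7 to each cell over each block $U\ne S,T$. No pair layer contains cells over three distinct blocks. Ignoring the local layers for now, we obtain
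$$\frac mf\,\rho_0\sum_{U\neq S,T} d(S,U)\,d(U,T)\,\rho_U,$$
where $\rho_U$ is the product of the ratios of the star and special layers whose class contains the cells over $S$, $T$ and $U$.

We claim that the sum equals $ef(f-1)/(e-1)$. If $S$ and $T$ are disjoint, then every $\rho_U$ is $1$, and the claim is (3).

Suppose $S$ and $T$ meet. For each of the $r-2$ other blocks through their common point, the star layer reduces the term $(e-1)^2$ by $1$. The special layer reduces one term by a further $1$. For $e\ge3$ that term was $(e-1)^2-1$, and for $e=2$ it was $1$. The total reduction is $r-1$, and the claim again follows from (3).

By the definition of $\rho_0$, the displayed expression is therefore $mf$.

A local layer changes this value only if one of its classes contains the cells of $a$ and $b$. It then doubles the contribution of the third cell of that class, which lies over some block $U$. The triple $\{S,T,U\}$ contains a disjoint pair, so $\rho_U=1$. The increase is
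$$3N|\mathcal L|\,t^2\,d(S,U)\,d(U,T)\,\frac{\rho_0}{f}=N A_{ST}(x,x').\qquad\square$$

## 5. Removing the error

Comparing Lemma 8 with Lemma 3, the correction needed between the cells over $S$ and those over $T$ is the integer matrix
$$E_{ST}=\bigl(f-d(S,T)\bigr)J_{MN}-A_{ST}\otimes NI_N .$$
By (10), all its row and column sums are zero.

Take $N=\kappa n$, where $\kappa$ is a large power of $2$ and $n\ge1$ is arbitrary. In this section, implied constants do not depend on $\kappa$ or $n$.

### 5.1 Decomposing the error

Call a vector indexed by $\mathbb Z_M\times[N]$ *simple* if its entries lie in $\{0,\pm1\}$, they sum to zero, and its support involves at most two elements of $\mathbb Z_M$.

**Lemma 9.** The matrix $E_{ST}$ is a sum of $O(N^2/\kappa)$ terms $\phi\psi^{\mathsf T}$ with $\phi$ and $\psi$ simple.

*Proof.* Put $A'=(f-d(S,T))J_M-A_{ST}$. Then
$$E_{ST}=A'\otimes J_N-A_{ST}\otimes(NI_N-J_N).$$
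Write $\mathbf u_x$ for a standard basis vector. Since $A'$ has zero row and column sums,
$$A'=\sum_{x,x'\ne0}A'(x,x')(\mathbf u_x-\mathbf u_0)(\mathbf u_{x'}-\mathbf u_0)^{\mathsf T}.$$
So $A'\otimes J_N$ is a sum of $O(1)$ terms of the required form.

Let $\chi_1=\mathbf 1,\chi_2,\dots,\chi_\kappa$ be the columns of a Sylvester Hadamard matrix of order $\kappa$. We have
$$NI_N-J_N=(nI_n-J_n)\otimes\kappa I_\kappa+J_n\otimes(\kappa I_\kappa-J_\kappa)=\sum_\chi\chi\chi^{\mathsf T}.$$
Here $\chi$ runs over the vectors $(\mathbf u_i-\mathbf u_j)\otimes\chi_l$ with $i<j$, and the vectors $\mathbf 1\otimes\chi_l$ with $l\ge2$. There are at most $n^2\kappa=N^2/\kappa$ of them. Each has entries in $\{0,\pm1\}$ and sum zero. For each $x,x',\chi$, take $A_{ST}(x,x')$ copies of the term with $\phi=-\mathbf u_x\otimes\chi$ and $\psi=\mathbf u_{x'}\otimes\chi$. $\square$

### 5.2 The perturbation

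Order each pair of distinct blocks once and for all. Consider such a pair $(S,T)$. Put $j=j(S,T)$ and $H=H_j$, and fix a generator $\zeta$ of $Z_j$.

Relative to this pair, the *profile* of a node over $S$ consists of its global label and its label for the pair layer $\{S,H\}$. The profile of a node over $T$ is defined in the same way, using $\{T,H\}$.

A *task* for $(S,T)$ consists of:

* one of the terms $\phi\psi^{\mathsf T}$ in Lemma 9, with repeated terms counted separately;
* a profile $\xi$ over $S$ and a profile $\xi'$ over $T$;
* an element $g\in G$ with trivial $Z_j$-coordinate, whose $G_0$-coordinate lies in the support of the global pattern distribution for the global labels in $\xi,\xi'$;
* an integer $i$ with $1\le i\le(p-1)/2$.

Over all pairs there are $O(N^2/\kappa)$ tasks. **Fix $\kappa$ so large that there are at most $N^2$ tasks for every $n$.** We now assign a separate trio over $H$ to each task.

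Let $a$ over $S$ and $b$ over $T$ have profiles $\xi,\xi'$, and let $z$ over $H$ have label vector $\ell$. Suppose that no local layer is active on $az$ or $zb$. Since $H$ is disjoint from $S$ and $T$, only global and pair layers are active on these pairs. So $h_{az}$ and $h_{zb}$ depend only on $\xi,\xi',\ell$.

As in the proof of Lemma 7, the average of $h_{az}h_{zb}$ over $\ell$ is uniform in every coordinate except $G_0$. Its coefficient at $g$ is $\rho_0/f>0$. We can therefore choose $\ell$ and a factorisation $g=g'g''$ such that, for all such $a,b,z$,
$$
h_{az}(g')>0,\qquad h_{zb}(g'')>0. \tag{11}
$$

Next choose $x_0\in\mathbb Z_M$ so that no local layer is active between any cell $(H,x_0,y)$ and a cell in the support of $\phi$ over $S$ or of $\psi$ over $T$. Since $\phi$ and $\psi$ are simple, this excludes at most $4L<M$ values.

There are $N^2$ trios with the given $H$, $x_0$ and $\ell$. Thus each task $\tau$ can be given its own such trio $(z_0^\tau,z_1^\tau,z_2^\tau)$.

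Define column vectors $X_\tau,Y_\tau$ over $\mathbb Z[G]$, indexed by the nodes, by
$$X_\tau(a)=\phi(x,y)\,\alpha^{-1}g'\,(1-\zeta^i),\qquad Y_\tau(b)=-\psi(x',y')\,\beta^{-1}(g'')^{-1}(1-\zeta^i).$$
Here $a$ has cell $(S,x,y)$ and profile $\xi$, while $b$ has cell $(T,x',y')$ and profile $\xi'$. The elements $\alpha,\beta\in Z_j$ are their labels for the pair layer $\{S,T\}$. All other entries are zero. Identifying nodes with standard basis vectors, put
$$D=\sum_\tau\Bigl(X_\tau\,(z_0^\tau-z_1^\tau)^{\mathsf T}+Y_\tau\,(z_0^\tau-z_2^\tau)^{\mathsf T}\Bigr),\qquad W=P+D+D^*.$$

**Proposition 10.** The matrix $W$ satisfies the hypotheses of Lemma 3.

*Proof.* Clearly $W=W^*$. An entry of $D$ can be non-zero only for nodes over disjoint blocks. In particular, $W$ vanishes on unlinked pairs.

**Step 1: difference families.** Each column of $D$ comes from at most one task. For a task as above, (8) gives $j(S,H)\ne j$ and $j(T,H)\ne j$. Hence $h_{az}$ and $h_{bz}$ are uniform in the coordinate $Z_j$. By (11) and the choice of $x_0$, every entry of $D$ is an elementary change for the corresponding distribution.

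Thus, for any linked $a,b$, the entry $W_{ab}$ differs from $P_{ab}$ by at most two elementary changes, and the two are equal unless $d(a,b)=e$. Lemma 4 gives condition 1 when $d(a,b)\ge2$. When $d(a,b)=1$, any list of singletons is a difference family, so condition 1 holds as well.

The support of $W_{ab}$ is contained in that of $h_{ab}$. It therefore suffices to check condition 2 on the support of $h_{ab}$.

**Step 2: $DP=D^2=PD=0$.** The three rows of $P$ indexed by a trio are equal. Every $X_\tau$ and $Y_\tau$ is constant on each trio. Hence $DP=0$ and $D^2=0$.

Now consider $\sum_aP_{za}X_\tau(a)$ for any node $z$. It vanishes if $z$ is over $S$. Otherwise, first average over the local labels of $a$, on which $X_\tau(a)$ does not depend. By flatness, this replaces the $G_3$-coordinate of $h_{za}$ by the uniform distribution. The averaged value of $P_{za}$ is then independent of the position $(x,y)$ of $a$. Summing over $(x,y)$ gives zero, because $\phi$ has sum zero.

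So $PX_\tau=0$, and likewise $PY_\tau=0$. Hence $PD=0$. Taking adjoints of the three identities, we obtain
$$W^2=P^2+DD^*+D^*D.$$

**Step 3: $D^*D$ vanishes on linked pairs.** We need only consider nodes in the trios of tasks $\tau,\tau'$ with distinct helper blocks $H_j,H_{j'}$. The entry is a linear combination of products $V^*V'$, where $V\in\{X_\tau,Y_\tau\}$ and $V'\in\{X_{\tau'},Y_{\tau'}\}$.

Such a product is zero unless $V$ and $V'$ are supported over the same block $S$. In that case the tasks belong to pairs $\{S,T\}$ and $\{S,T'\}$, and $T\ne T'$ because $j\ne j'$.

The only pair labels on which $V'$ depends are those of $\{S,T'\}$ and $\{S,H_{j'}\}$. If $T\ne H_{j'}$, then $V'$ does not depend on the label $\alpha$ of $\{S,T\}$. Summing over this label gives $V^*V'=0$, since
$$\sum_{\alpha\in Z_j}\alpha^{-1}(1-\zeta^i)=0.$$
The same argument applies if $T'\ne H_j$. In the remaining case, $T=H_{j'}$ and $T'=H_j$. Then (8) gives both $j'\to j$ and $j\to j'$, which is impossible in a tournament.

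**Step 4: $DD^*$ is the required correction.** Distinct tasks have disjoint trios, so
$$DD^*=\sum_\tau\bigl(2X_\tau X_\tau^*+2Y_\tau Y_\tau^*+X_\tau Y_\tau^*+Y_\tau X_\tau^*\bigr).$$
The first two terms vanish on linked pairs.

Let $a,b$ have cells $(S,x,y)$ and $(T,x',y')$, with $(S,T)$ in the chosen order. Only tasks for $(S,T)$ with the profiles of $a$ and $b$ contribute to $(DD^*)_{ab}$. In the group ring,
$$-\sum_{i=1}^{(p-1)/2}(1-\zeta^i)(1-\zeta^{-i})=Z_j-p.$$
Summing over $i$, over the terms $\phi\psi^{\mathsf T}$, and over the elements $g$ allowed in these tasks gives
$$(DD^*)_{ab}=E_{ST}\bigl((x,y),(x',y')\bigr)\cdot\alpha^{-1}\beta\,(Z_j-p)\sum_g g .$$

Suppose $h_{ab}(g_1)>0$. The $Z_j$-coordinate of $g_1$ is not $\alpha^{-1}\beta$, and replacing that coordinate by $1$ gives one of the allowed elements $g$. So $g_1$ has coefficient $1$ in $\alpha^{-1}\beta(Z_j-p)\sum_gg$. By Lemma 8,
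$$(W^2)_{ab}(g_1)=mf+NA_{ST}(x,x')\mathbf 1_{y=y'}+E_{ST}\bigl((x,y),(x',y')\bigr)=mf+f-d(S,T).$$
The opposite order of $S,T$ follows from $W=W^*$. This proves condition 2. $\square$

## 6. Proofs of the theorems

*Proof of Theorem 1.* Let $s=f+e$, where $f$ is large and satisfies (7). Proposition 10 and Lemma 3 give Neumaier graphs with parameters (1) for all $m=m_0n^2$, where $m_0=3t^2M\kappa^2|\mathcal L|$. We may enlarge $\kappa$, so we may assume that $v$ is as large as we wish for all $n\ge1$.

*The graphs are not strongly regular.* Suppose one of them is. A vertex over $S$ and a point of $C\setminus S$ are non-adjacent, and their number of common neighbours is
$$\mu=e+me(r-1)=\frac{ek}{s-1}.$$
Since $0<\mu<k$, the graph is primitive. The equitable partition into $C$ and its complement gives the eigenvalue $s-1-e$. The two non-principal eigenvalues have product $\mu-k$, so the other one is $-k/(s-1)$.

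The squares of all eigenvalues sum to $vk$, and $k\ge v/s$. Hence the multiplicity $l$ of $-k/(s-1)$ satisfies $l\le(s-1)^2v/k\le s^3$. The absolute bound for primitive strongly regular graphs (see [3]) states that $v\le l(l+3)/2$. This gives $v\le s^6$, which is false for large $v$.

*The number of graphs.* Fix two disjoint blocks. For each of the $\nu^2$ pairs consisting of one node over each, the difference family in Lemma 3 contains two different sets. Indeed, its differences cover $G\setminus\{1\}$, and $f-1>e(e-1)$.

We may interchange these two sets in the indexing of the family, independently for each pair. This gives $2^{\nu^2}$ distinct graphs on the same vertex set, and hence at least $2^{\nu^2}/v!$ isomorphism classes. Since $v=s+\nu t^2f|\mathcal B|$, this is at least $2^{\varepsilon v^2}$ for some fixed $\varepsilon>0$ and all large $v$. $\square$

*Proof of Theorem 2.* For $e\ge2$, both statements follow from Theorem 1. For $e=1$, infinitely many examples are given in [8]. It remains to bound $v$ in terms of $s$ when $e=1$.

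A strictly Neumaier graph has $s\ge4$ [8, Proposition 5.1]. If $e=1$, then $\lambda=s-2>0$ and $k=s-1+(v-s)/s\ge v/s$. The graph has $vk\lambda/6\le sv^2$ triangles. Deleting an edge destroys at most $\lambda$ of them. So at least $vk/6\ge v^2/(6s)$ edges must be deleted to destroy them all.

The triangle removal lemma [14] states that a graph on $v$ vertices with $o(v^3)$ triangles can be made triangle-free by deleting $o(v^2)$ edges. Hence $v$ is bounded for fixed $s$. $\square$

## References

1. A. Abiad, W. Castryck, M. De Boeck, A. P. Khramova, T. van Veluw, *A unified framework for existing and new constructions of Neumaier graphs*, arXiv:2610.01273.
2. A. Abiad, W. Castryck, M. De Boeck, J. H. Koolen, S. Zeijlemaker, *An infinite class of Neumaier graphs and non-existence results*, J. Combin. Theory Ser. A 193 (2023), 105684.
3. A. E. Brouwer, W. H. Haemers, *Spectra of Graphs*, Springer, 2012.
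4. R. J. Evans, S. Goryainov, E. V. Konstantinova, A. D. Mednykh, *A general construction of strictly Neumaier graphs and a related switching*, Discrete Math. 346(7) (2023).
5. R. J. Evans, S. Goryainov, D. Panasenko, *The smallest strictly Neumaier graph and its generalisations*, Electron. J. Combin. 26(2) (2019), P2.29.
6. R. J. Evans, S. Goryainov, G. Ryabov, D. Zhao, *On Neumaier Cayley graphs*, arXiv:2602.05412.
7. D. G. Fon-Der-Flaass, *New prolific constructions of strongly regular graphs*, Adv. Geom. 2 (2002), 301–306.
8. G. R. W. Greaves, J. H. Koolen, *Edge-regular graphs with regular cliques*, European J. Combin. 71 (2018), 194–201.
9. G. R. W. Greaves, J. H. Koolen, *Another construction of edge-regular graphs with regular cliques*, Discrete Math. 342 (2019), 2818–2820.
10. G. Greaves, Z. K. Tan, *Neumaier graphs from cyclotomy with small coherent rank*, arXiv:2504.12026.
11. G. Greaves, Z. K. Tan, *Neumaier graphs of coherent rank five*, arXiv:2609.02218.
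12. H. F. MacNeish, *Euler squares*, Ann. of Math. 23 (1922), 221–227.
13. A. Neumaier, *Regular cliques in graphs and special $1\frac12$-designs*, in Finite Geometries and Designs, London Math. Soc. Lecture Note Ser. 49, 1981, 244–259.
14. I. Z. Ruzsa, E. Szemerédi, *Triple systems with no six points carrying three triangles*, Colloq. Math. Soc. János Bolyai 18 (1978), 939–945.
15. W. D. Wallis, *Construction of strongly regular graphs using affine designs*, Bull. Austral. Math. Soc. 4 (1971), 41–49.
16. R. M. Wilson, *An existence theory for pairwise balanced designs, III*, J. Combin. Theory Ser. A 18 (1975), 71–79.
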